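\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\w}{{\rm w}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conjecture}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The spectral projector on analytic manifolds]{Universal asymptotics for the spectral projector on real analytic manifolds}
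\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact, connected, real analytic Riemannian manifold. We prove, with no assumption on the geodesic flow, that there is a length $L>0$ such that the spectral projector of $\sqrt{-\Delta_g}$ on any window of length $L$, with its edges smoothed at an arbitrarily small scale, has the same near-diagonal asymptotics as in Euclidean space. The estimate is uniform on $M$ and holds with all derivatives. For sharp windows centered along an arithmetic progression, we obtain the universal scaling limit at any prescribed point. We also obtain the uniform estimate for sharp windows, unless $M$ has a self-focal point of an explicit exceptional type. In particular, the universality conjecture of Canzani, Galkowski and Keeler holds at every point of every analytic surface and every analytic Zoll manifold. The proof rests on two facts: the return times of all self-focal points of a manifold are integer multiples of one number, and the frequencies at which eigenfunctions can have maximal growth satisfy a Bohr--Sommerfeld condition.
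\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact, connected Riemannian manifold of dimension $n\ge2$ with empty boundary. Fix a real orthonormal basis $\{\varphi_j\}_{j\ge 0}$ of $L^2(M)$ with $-\Delta_g\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j\ge0$. To a bounded set $I\subset\R$ we attach the projector kernel and the counting function
\[
\Pi_I(x,y):=\sum_{\lambda_j\in I}\varphi_j(x)\varphi_j(y),\qquad \mathcal N(I):=\#\{j:\lambda_j\in I\}.
\]
In $\R^n$, the spectral measure of $\sqrt{-\Delta}$ at frequency $\nu$ has kernel $\nu^{n-1}\J(\nu|x-y|)$, where
\[
\J(r):=\frac1{(2\pi)^n}\int_{\Sph}e^{ir\omega_1}\,d\omega=\frac{1}{(2\pi)^{n/2}}\frac{J_{\frac{n-2}2}(r)}{r^{\frac{n-2}2}}.
\]
H\"ormander's theorem \cite{Ho68} shows that, near the diagonal, $\Pi_{[\nu-\w,\nu+\w]}(x,y)$ is asymptotic to $2\w\nu^{n-1}\J(\nu d_g(x,y))$ when $\w\to\infty$ slowly. For bounded $\w$ his remainder is as large as the main term, and geodesic loops can change the answer. Canzani, Galkowski and Keeler proposed that a good choice of bounded windows always restores the Euclidean behavior.

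\begin{conjecture}[{\cite[Conjecture 1.1]{CGK}}]\label{conj}
For every $x_0\in M$ there are $\nu_\ell\to\infty$ and a bounded sequence $\w_\ell>0$ such that, with $I_\ell=[\nu_\ell-\w_\ell,\nu_\ell+\w_\ell]$ and any $r_\ell\to0$,
\[
\sup_{x,y\in B(x_0,r_\ell)}\left|\frac{\Pi_{I_\ell}(x,y)}{\mathcal N(I_\ell)}-\frac{\J(\nu_\ell d_g(x,y))}{\vol_g(M)\,\J(0)}\right|\longrightarrow0,
\]
and the corresponding estimates hold for derivatives.
\end{conjecture}

We have inserted the factor $\vol_g(M)$, which is needed unless $M$ has unit volume.

Canzani and Hanin \cite{CH15,CH18} proved these asymptotics when the directions of geodesic loops at $x_0$ form a null set. Logarithmic gains under stronger hypotheses appear in \cite{Ke19,CG23}. On Zoll manifolds, meaning those whose geodesic flow is periodic, the conjecture is proved in \cite{CGK} at points satisfying an additional condition on short loops; see also \cite{Ze97}. On the diagonal at a fixed point, the effect of a large family of loops is described by Safarov's oscillating term \cite{Sa88,SV97}; see \cite{WX22} for a version with submanifolds.

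Here we treat all real analytic metrics. The cases left open by \cite{CH15,CH18} are the points at which every geodesic returns. Let $G^t$ be the homogeneous geodesic flow on $T^*M\setminus0$, let $\pi:T^*M\to M$ be the projection, and put
\[
\T_x:=\{t\in\R:\ G^t(S^*_xM)=S^*_xM\}.
\]
This is a discrete subgroup of $\R$. We call $x$ \emph{self-focal} if $\T_x\ne\{0\}$. In that case $T_x$ denotes the positive generator of $\T_x$, and the restriction of $G^{T_x}$ to $S^*_xM$ is the \emph{first return map}. Examples are the points of a Zoll manifold, the poles of a sphere of revolution, and the umbilics of a triaxial ellipsoid.

Each self-focal point singles out its own window length $2\pi/T_x$, and there may be infinitely many such points. Our first result shows that these lengths are always compatible. It does not need analyticity.

\begin{thm}\label{t:times}
If $(M,g)$ is smooth, there is $\mu>0$ such that $\T_x\subset\mu\Z$ for every $x\in M$.
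\end{thm}

Fix any such $\mu$ and set
\[
L:=2\pi/\mu .
\]
On the unit sphere one can take $L=1$, and if there are no self-focal points then $L>0$ is arbitrary. For a bounded, compactly supported Borel function $\chi$ and $\alpha,\beta\in\N^n$, define the normalized remainder
\[
R^{\alpha,\beta}_\chi(\nu;x,y):=\frac{1}{\nu^{n-1+|\alpha|+|\beta|}}\left|\partial_x^\alpha\partial_y^\beta\Big(\sum_j\chi(\lambda_j-\nu)\varphi_j(x)\varphi_j(y)-\nu^{n-1}\J(\nu d_g(x,y))\int_\R\chi\Big)\right|.
\]
Derivatives are taken in a fixed finite atlas of precompact charts.

\begin{thm}\label{t:smooth}
Let $(M,g)$ be real analytic. Let $\chi\in C_c(\R)$ be such that $\sum_{k\in\Z}\chi(s+kL)$ does not depend on $s$. Then, for all $\alpha,\beta\in\N^n$,
\[
\lim_{\delta\to0^+}\limsup_{\nu\to\infty}\sup_{d_g(x,y)\le\delta}R^{\alpha,\beta}_\chi(\nu;x,y)=0 .
\]
\end{thm}

The hypothesis holds for the convolution of $\mathbf 1_{[-L/2,L/2]}$ with any continuous probability density of compact support, however narrow. The limit is over all real $\nu$.

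For sharp windows the centers have to be restricted: on the unit sphere there are arbitrarily high intervals of length one that contain no $\lambda_j$. One class of points needs separate treatment.

\begin{defn}\label{d:exc}
A self-focal point $x$ is \emph{exceptional} if its first return map $\Phi$ has all three of the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ has infinite order.
\item[(ii)] $\Phi$ preserves an absolutely continuous probability measure on $S^*_xM$.
\item[(iii)] Some iterate $\Phi^k$, $k\ge1$, preserves the restriction to $S_x^*M$ of a nonzero linear function on $T^*_xM$.
\end{enumerate}
\end{defn}

Zoll manifolds have no exceptional points, because (i) fails. Surfaces have none either, because a homeomorphism of the circle that preserves a nonzero linear function is the identity or a reflection.

\begin{thm}\label{t:sharp}
Let $(M,g)$ be real analytic and $x_0\in M$. Let $\w>0$ satisfy $2\w\in L\Z$, and put $\chi=\mathbf 1_{[-\w,\w]}$. For all but countably many $a\in\R$, the sequence $\nu_\ell=a+L\ell$ satisfies
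\begin{equation}\label{e:count}
\mathcal N([\nu_\ell-\w,\nu_\ell+\w])=2\w\,\J(0)\vol_g(M)\,\nu_\ell^{n-1}+o(\nu_\ell^{n-1}),
\end{equation}
and the following hold for all $\alpha,\beta\in\N^n$ and all $r_\ell\to0$.
\begin{enumerate}
\item[(a)] If $x_0$ is not exceptional, or if $r_\ell=o(\nu_\ell^{-1/2})$, then
\[
\lim_{\ell\to\infty}\ \sup_{x,y\in B(x_0,r_\ell)}R^{\alpha,\beta}_\chi(\nu_\ell;x,y)=0.
\]
\item[(b)] If $M$ has no exceptional points, then
\[
\lim_{\ell\to\infty}\ \sup_{d_g(x,y)\le r_\ell}R^{\alpha,\beta}_\chi(\nu_\ell;x,y)=0.
\]
\end{enumerate}
\end{thm}

Dividing by \eqref{e:count} gives the following.

\begin{cor}\label{c:conj}
On a real analytic manifold, Conjecture \ref{conj} holds at every point that is not exceptional. On every real analytic surface and every real analytic Zoll manifold it holds at all points, uniformly, with a single sequence of windows.
\end{cor}

This stops short of the whole conjecture in two respects. At an exceptional point we reach only $r_\ell=o(\nu_\ell^{-1/2})$ for sharp windows, and we make no claim for general smooth metrics.

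The passage from Theorem \ref{t:smooth} to Theorem \ref{t:sharp} requires knowing at which frequencies a shrinking window can saturate H\"ormander's pointwise bound. Sogge and Zelditch \cite{SZ16a} showed that, on an analytic manifold, saturation occurs exactly when some self-focal point has property (ii); see also \cite{SZ02,STZ11,SZ16b}. The next theorem locates the frequencies.

\begin{thm}\label{t:BS}
Let $(M,g)$ be real analytic. There are countable sets $\E(x_0)\subset\R/L\Z$, $x_0\in M$, with the following property. Suppose that $\nu_\ell\to\infty$, $\varepsilon_\ell\to0$, $x_\ell\to x_0$, and
\begin{equation}\label{e:saturate}
\liminf_{\ell\to\infty}\ \nu_\ell^{1-n}\,\Pi_{[\nu_\ell-\varepsilon_\ell,\nu_\ell+\varepsilon_\ell]}(x_\ell,x_\ell)>0 .
\end{equation}
If $x_0$ is exceptional, suppose also that $\nu_\ell\, d_g(x_\ell,x_0)^2\to0$. Then every accumulation point of $\nu_\ell$ modulo $L$ lies in $\E(x_0)$.

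Moreover, $\E(x_0)\subset L\Q/L\Z$ for almost every $x_0$. If $M$ has no exceptional points, then $\bigcup_{x_0\in M}\E(x_0)$ is countable.
\end{thm}

For example, when there are no exceptional points, the frequencies of any sequence of eigenfunctions with $\|\varphi_j\|_{L^\infty}\ge c\lambda_j^{(n-1)/2}$ accumulate modulo $L$ only on one fixed countable set.

Conjecture \ref{conj} was motivated by monochromatic random waves. Given $\chi\ge0$ with $\int\chi>0$ and independent standard Gaussians $a_j$, let
\[
\psi_{\nu,\chi}:=\Big(\nu^{n-1}\J(0)\int_\R\chi\Big)^{-1/2}\sum_j\sqrt{\chi(\lambda_j-\nu)}\;a_j\varphi_j .
\]
For the weights of Theorem \ref{t:smooth}, on any analytic manifold,
\begin{equation}\label{e:berry}
\mathbb E\Big[\psi_{\nu,\chi}\big(\exp_{x_0}\tfrac u\nu\big)\,\psi_{\nu,\chi}\big(\exp_{x_0}\tfrac v\nu\big)\Big]\longrightarrow\frac{\J(|u-v|)}{\J(0)}\qquad\text{in }C^\infty_{\rm loc}(T_{x_0}M\times T_{x_0}M)
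\end{equation}
as $\nu\to\infty$, uniformly in $x_0$. Thus the local limit, in the sense of Nazarov and Sodin \cite{NS16}, is the Euclidean monochromatic wave at every point. Only distances of order $\nu^{-1}$ enter \eqref{e:berry}, so Theorem \ref{t:sharp}(a) gives the same limit for sharp windows at any prescribed point, exceptional or not.

\subsection{Comments on the proof}
We recenter the two-point spectral measure at $\nu$ and take weak limits as $\nu\to\infty$ and $x,y\to x_0$. The microlocal cutoffs of \cite{SZ02,CH15} show that every limit is periodic with period $2\pi/T_{x_0}$, and that its mean is the Euclidean term. This periodicity takes the place of the summation over consecutive clusters in \cite{CGK}, and it does not require the flow to be periodic.

A common period for all points comes from Morse theory. At a self-focal point, the number of conjugate points per unit length can be read off from the critical levels of loop space homology, and those levels barely depend on the base point. The index count is the one behind the Bott--Samelson theorem \cite[Chapter 7]{Be78}. Comparing degree with critical level is the idea of the resonance theorem of Hingston and Rademacher \cite{HR13}.

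Sharp edges cause an error only if a limit measure has an atom at an edge. We detect atoms through Fourier coefficients, using Safarov's operator and the mean ergodic theorem as in \cite{SZ16a}. The new difficulty is that $x$ may approach $x_0$ at any rate. This inserts a phase depending on continuous parameters, which could move the atoms through a whole period. Analyticity lets us show that, under the hypotheses of Theorem \ref{t:BS}, the phase either destroys the atoms or leaves them in a fixed countable set.

\subsection{Organization of the paper}
Section \ref{s:loops} studies return times and proves Theorem \ref{t:times}. Section \ref{s:smooth} introduces the limit measures and shows that they are periodic. Their Fourier coefficients are computed in Section \ref{s:focal}, and Section \ref{s:diag} uses these to prove Theorem \ref{t:BS}. Theorems \ref{t:smooth} and \ref{t:sharp} are proved in Section \ref{s:proofs}.

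\section{Return times of geodesic loops}\label{s:loops}

An injective continuous map from $\Sph$ to itself is onto. Hence $t\in\T_x$ as soon as $\pi G^t(\xi)=x$ for all $\xi\in S^*_xM$. We use the following form of an observation of Sogge and Zelditch \cite[Section 5]{SZ02}.

\begin{lem}\label{l:null}
Let $(M,g)$ be real analytic and $x\in M$. The set of $\xi\in S^*_xM$ such that $\pi G^t(\xi)=x$ for some $t\notin\T_x$ has measure zero.
\end{lem}

\begin{proof}
Let $A=\{(t,\xi)\in\R\times S^*_xM:\pi G^t(\xi)=x\}$ and $(t_0,\xi_0)\in A$. Choose analytic coordinates centered at $x$ in which the first component of $\pi G^t(\xi)$ has nonzero $t$-derivative at $(t_0,\xi_0)$. Near this point, the zero set of that component is the graph of an analytic function $t=\tau(\xi)$ over a connected open set $O\subset S^*_xM$. Locally, $A$ is the part of this graph where the analytic map $F(\xi):=\pi G^{\tau(\xi)}(\xi)$ vanishes.

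If $F\not\equiv0$, its zero set is null. If $F\equiv0$, the first variation formula gives $d\tau=0$, so $\tau\equiv t_0$. Then $\pi G^{t_0}=x$ on $O$, and hence on all of $S^*_xM$ by analyticity. In this case the only time occurring in the neighborhood is $t_0\in\T_x$. Countably many such neighborhoods cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:times}]
We may assume that there is a self-focal point $x$. Along any unit speed geodesic from $x$, the time $T_x$ is conjugate to $0$ with the maximal multiplicity $n-1$. The index of a geodesic segment is lower semicontinuous, and its index plus nullity is upper semicontinuous. Since the nullity is constant and $S^*_xM$ is connected, the number $N_x\ge n-1$ of conjugate times in $(0,T_x]$, counted with multiplicity, is the same for all these geodesics.

The normal Jacobi fields vanishing at $0$ are exactly those vanishing at $kT_x$, and at time $kT_x$ the geodesic is back at $x$. So each interval $(kT_x,(k+1)T_x]$ contains $N_x$ conjugate times. By the Morse index theorem, a geodesic from $x$ with length $l$ and index $d$ satisfies
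\begin{equation}\label{e:index}
|\,l-d\,T_x/N_x\,|\le T_x .
\end{equation}

In the universal cover $\widetilde M$, a minimizing geodesic from a lift of $x$ has no interior conjugate point, so its length is at most $T_x$. Thus $\widetilde M$ is compact. By Serre's theorem \cite{Se51}, the loop space of a closed simply connected manifold of dimension at least two has nonzero rational homology in infinitely many degrees. The same is therefore true of the space $\Omega_{x,y}$ of paths in $M$ from $x$ to any point $y$.

Let $x'$ be another self-focal point. By Sard's theorem we can choose $y$ that is not conjugate to $x$ or $x'$ along any geodesic. For $d>0$ and $0\ne h\in H_d(\Omega_{x,y};\Q)$, let $c(h)$ be the infimum of those $l$ for which $h$ is represented by a cycle of paths with energy $\int_0^1|\dot\gamma|^2\le l^2$. The energy has nondegenerate critical points, finitely many below each level, and crossing a critical point attaches a cell whose dimension is the index \cite[Sections 16--17]{Mi63}. Hence $c(h)$ is the length of a geodesic from $x$ to $y$ of index $d$.

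Put $D=d_g(x,x')$. Preceding each path by a shortest geodesic from $x'$ to $x$ gives a homotopy equivalence $\Omega_{x,y}\to\Omega_{x',y}$. Let $h'$ be the image of $h$. If the new segment is traversed in time $D/(D+l)$, paths of energy at most $l^2$ become paths of energy at most $(D+l)^2$. Arguing in both directions gives $|c(h)-c(h')|\le D$. Applying \eqref{e:index} at $x$ and at $x'$, we find
\[
d\,\left|\frac{T_x}{N_x}-\frac{T_{x'}}{N_{x'}}\right|\le T_x+T_{x'}+D
\]
for arbitrarily large $d$. Therefore $\mu:=T_x/N_x$ is the same for all self-focal points, and $T_x=N_x\mu\in\mu\Z$.
\end{proof}

\section{Analysis of the smoothed projector}\label{s:smooth}

From now on $(M,g)$ is real analytic. Write $P=\sqrt{-\Delta_g}$, $U_t=e^{-itP}$, and $\widehat\rho(t)=\int e^{-its}\rho(s)\,ds$.

\subsection{Short time estimates}
We recall three standard consequences of the short time parametrix for $U_t$. The first is H\"ormander's bound \cite{Ho68}: uniformly in $x\in M$ and $\lambda\ge0$,
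\begin{equation}\label{e:hormander}
\sum_{|\lambda_j-\lambda|\le1}|\partial^\alpha\varphi_j(x)|^2\le C_\alpha(1+\lambda)^{n-1+2|\alpha|}.
\end{equation}
The second is its microlocal version; see \cite[Section 5.2]{So14} and \cite{CH18}. If $B$ is a classical pseudodifferential operator of order zero with principal symbol $\sigma(B)$, then
\begin{equation}\label{e:micro}
\sum_{|\lambda_j-\lambda|\le1}|\partial^\beta B\varphi_j(y)|^2\le\Big(C_\beta\int_{S^*_yM}|\sigma(B)|^2+\frac{C_{\beta,B}}{1+\lambda}\Big)(1+\lambda)^{n-1+2|\beta|},
\end{equation}
where $C_\beta$ does not depend on $B$. The third concerns $\rho\in\mathcal S(\R)$ with $\widehat\rho$ supported in $|t|<\frac12\inj(M)$. Defining $R_\rho^{\alpha,\beta}$ by the same formula as $R_\chi^{\alpha,\beta}$, we have
\begin{equation}\label{e:short}
R^{\alpha,\beta}_\rho(\nu;x,y)\le C_{\alpha,\beta,\rho}\big(d_g(x,y)+\nu^{-1}\big)
\end{equation}
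for $d_g(x,y)\le\frac12\inj(M)$ and large $\nu$; see \cite[Proposition 3.3]{CGK}.

\subsection{Limit measures}
Fix $\alpha,\beta$ and sequences $\nu_\ell\to\infty$ and $x_\ell,y_\ell\to x_0$. Define signed measures $m_\ell$ on $\R$ and numbers $b_\ell$ by
\begin{align*}
m_\ell&:=\nu_\ell^{1-n-|\alpha|-|\beta|}\sum_j\partial^\alpha\varphi_j(x_\ell)\,\partial^\beta\varphi_j(y_\ell)\,\delta_{\lambda_j-\nu_\ell},\\
b_\ell&:=\nu_\ell^{-|\alpha|-|\beta|}\,\partial_x^\alpha\partial_y^\beta\big[\J(\nu_\ell d_g(x,y))\big]\Big|_{(x,y)=(x_\ell,y_\ell)} .
\end{align*}
With this notation,
\begin{equation}\label{e:Rm}
R^{\alpha,\beta}_\chi(\nu_\ell;x_\ell,y_\ell)=\Big|\int\chi\,dm_\ell-b_\ell\int\chi\,ds\Big|.
\end{equation}
The $b_\ell$ are bounded, since $\J(\nu d_g(x,y))$ is a constant times the average of $e^{i\nu\langle\exp_y^{-1}x,\omega\rangle}$ over unit covectors $\omega$. By \eqref{e:hormander} and the Cauchy--Schwarz inequality,
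\[
|m_\ell|([s,s+1])\le C(1+|s|/\nu_\ell)^{n-1+|\alpha|+|\beta|}.
\]
After passing to a subsequence, $b_\ell\to b$, and $m_\ell$ converges against $C_c(\R)$ and against $\mathcal S(\R)$ to a measure $m$ with
\begin{equation}\label{e:bounded}
\sup_{s\in\R}|m|([s,s+1])<\infty .
\end{equation}
We call $m$ a \emph{limit measure at $x_0$}.

\begin{prop}\label{p:periodic}
If $x_0$ is not self-focal, then $m=b\,ds$. If $x_0$ is self-focal, then $m$ is periodic with period $2\pi/T_{x_0}$ and has mean density $b$. In either case $m$ is $L$-periodic and $m([s,s+L))=bL$ for all $s$.
\end{prop}

\begin{proof}
By \eqref{e:short}, the Fourier transform of $m-b\,ds$ vanishes near $t=0$. We claim that $\supp\widehat m\subset\T_{x_0}$.

Let $\widehat\rho\in C_c^\infty(\R\setminus\T_{x_0})$ and $K=\supp\widehat\rho\cup(-\supp\widehat\rho)$. The set
\[
\mathcal L=\{\xi\in S^*_{x_0}M:\ \pi G^t(\xi)=x_0\text{ for some }t\in K\}
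\]
is compact, and it is null by Lemma \ref{l:null}. Given $\varepsilon>0$, we can therefore choose $B$ of order zero that is microlocally the identity near $\mathcal L$ and satisfies $\int_{S^*_yM}|\sigma(B)|^2\le\varepsilon^2$ for $y$ near $x_0$. The canonical relation of $U_t$ is the graph of $G^t$, so the kernel of $U_t(I-B^*)$ is smooth in $(t,x,y)$ on a neighborhood of $K\times\{(x_0,x_0)\}$. Hence the kernel of
\[
\rho(P-\nu)(I-B^*)=\frac1{2\pi}\int\widehat\rho(-t)e^{it\nu}U_t(I-B^*)\,dt
\]
is $O(\nu^{-\infty})$ with all derivatives near $(x_0,x_0)$.

The kernel of $\rho(P-\nu)B^*$ is $\sum_j\rho(\lambda_j-\nu)\varphi_j(x)\overline{B\varphi_j(y)}$. Differentiate it, split the sum into unit windows, and apply the Cauchy--Schwarz inequality with \eqref{e:hormander} and \eqref{e:micro}. This gives $\limsup_\ell|\int\rho\,dm_\ell|\le C\varepsilon$ with $C$ independent of $\varepsilon$. So $\int\rho\,dm=0$, which proves the claim.

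If $\T_{x_0}=\{0\}$, it follows that $m=b\,ds$. Otherwise, take any $\rho$ with $\widehat\rho\in C_c^\infty(\R)$. Then $m*\rho$ is a finite sum $\sum_kp_k(s)e^{ikT_{x_0}s}$ with polynomials $p_k$. It is bounded by \eqref{e:bounded}, so the $p_k$ are constant. Letting $\rho$ run through an approximate identity shows that $m$ has period $2\pi/T_{x_0}$. Its mean is $b$ by the first line of the proof. Finally, $L$ is an integer multiple of $2\pi/T_{x_0}$ by Theorem \ref{t:times}.
\end{proof}

\section{The contributions of self-focal points}\label{s:focal}

In this section $x_0$ is self-focal. We use normal coordinates centered at $x_0$. These are analytic and identify $S^*_{x_0}M$ with $\Sph$. For $T\in\T_{x_0}$, let $\Phi_T$ be the restriction of $G^T$ to $\Sph$ and let $D_T>0$ be the absolute value of its Jacobian. Following \cite{Sa88}, define unitary operators on $L^2(\Sph)$ by
\[
V_Tf:=D_T^{1/2}\,f\circ\Phi_T .
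\]
They satisfy $V_{kT}=V_T^k$.

\subsection{A generating function}
Fix $T\in\T_{x_0}$. At a point $(0,\eta)$, the differential of $G^T$ preserves the vertical subspace, so $\partial_y(\pi G^T)(0,\eta)$ is invertible. For $(t,x)$ near $(T,0)$ and all $\eta\ne0$, the equation $\pi G^t(y,\eta)=x$ therefore has a unique solution $y=Y(t,x,\eta)$ near $0$. It is analytic and homogeneous of degree zero in $\eta$. Put $S:=Y\cdot\eta$. Since $G^t$ preserves the canonical one-form,
\begin{equation}\label{e:gen}
G^t(\partial_\eta S,\eta)=(x,\partial_xS),\qquad \partial_\eta S=Y,\qquad\partial_tS=-|\partial_xS|_{g(x)} .
\end{equation}
At $(T,0,\omega)$ with $\omega\in\Sph$ we have $S=0$, $\partial_xS=\Phi_T\omega$ and $\partial_tS=-1$. So there is a unique analytic function $\tau_T(x,\omega)$ near $\{0\}\times\Sph$, with values near $T$, such that
\[
S(\tau_T(x,\omega),x,\omega)=x\cdot\omega .
\]
Taylor's formula gives
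\begin{align}
\tau_T(x,\omega)&=T+x\cdot(\Phi_T\omega-\omega)+O(|x|^2),\label{e:tau}\\
S(T,x,\omega)-x\cdot\omega&=(\tau_T(x,\omega)-T)\,(1+O(|x|)),\label{e:Stau}
\end{align}
where the error terms are smooth and the bounds hold in $C^\infty(\Sph)$.

\begin{lem}\label{l:isolated}
Suppose that $T\in\T_{x_0}\cap\T_{x_i}$ for a sequence $x_i\to0$ with $x_i\ne0$ and $x_i/|x_i|\to e$. Then $e\cdot\Phi_T\omega=e\cdot\omega$ for all $\omega\in\Sph$.
\end{lem}

\begin{proof}
For large $i$ we have $Y(T,x_i,\omega)=x_i$, so $\tau_T(x_i,\cdot)\equiv T$. Divide \eqref{e:tau} by $|x_i|$ and let $i\to\infty$.
\end{proof}

\subsection{Fourier coefficients of a limit measure}
Now take $\alpha=\beta=0$ and $x_\ell=y_\ell\to x_0$. The limit measure $m$ is then nonnegative. By Proposition \ref{p:periodic},
\[
m=\sum_{T\in\T_{x_0}}c(T)e^{iTs}\,ds,\qquad c(T)=\frac{T_{x_0}}{2\pi}\int_{[0,2\pi/T_{x_0})}e^{-iTs}\,dm(s),\qquad c(0)=\J(0).
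\]

\begin{lem}\label{l:coeff}
For each positive $T\in\T_{x_0}$ there is a root of unity $\sigma_T$, depending only on $x_0$ and $T$, such that
\begin{equation}\label{e:coeff}
c(T)=\frac{\sigma_T}{(2\pi)^n}\lim_{\ell\to\infty}\int_{\Sph}e^{i\nu_\ell\tau_T(x_\ell,\omega)}D_T(\omega)^{1/2}\,d\omega .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:gen}, the phase $S(t,x,\eta)-y\cdot\eta$ parametrizes the whole canonical relation of $U_t$ over a neighborhood of $(t,x,y)=(T,0,0)$. There, modulo a smooth function,
\[
U_t(x,y)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(S(t,x,\eta)-y\cdot\eta)}A(t,x,y,\eta)\,d\eta
\]
with $A$ a classical symbol of order zero. The principal symbol of $U_t$ is the canonical half-density on the graph of $G^t$ times a locally constant Maslov factor, which is a root of unity; see \cite{DG75} and \cite[Section 2]{SZ16a}. We have $|\det\partial_x\partial_\eta S(T,0,\omega)|=D_T(\omega)$, and the Riemannian density equals one at the origin. As $\Sph$ is connected, the leading part of $A$ satisfies
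\[
A_0(T,0,0,\omega)=\sigma_TD_T(\omega)^{1/2}
\]
with $\sigma_T$ independent of $\omega$.

Let $\theta\in C_c^\infty(\R)$ equal one near $T$ and have small support. Since $\widehat{m_\ell}(t)=\nu_\ell^{1-n}e^{it\nu_\ell}U_t(x_\ell,x_\ell)$,
\[
2\pi c(T)=\lim_{\ell\to\infty}\nu_\ell^{1-n}\int\theta(t)e^{it\nu_\ell}U_t(x_\ell,x_\ell)\,dt .
\]
Substitute $\eta=\nu_\ell r\omega$. The phase becomes $\nu_\ell\big[t+r(S(t,x_\ell,\omega)-x_\ell\cdot\omega)\big]$. Integration by parts in $t$ removes the region where $r$ is not close to one. For fixed $\omega$ there is a single critical point in $(t,r)$, at $t=\tau_T(x_\ell,\omega)$ and $r=1+O(|x_\ell|)$. The critical value of the bracket is $\tau_T(x_\ell,\omega)$. Its Hessian has determinant $-(\partial_tS)^2=-1+O(|x_\ell|)$, and hence signature zero. Stationary phase in $(t,r)$, uniformly in $\omega$, gives \eqref{e:coeff}, the error being $O(|x_\ell|+\nu_\ell^{-1})$.
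\end{proof}

\begin{rmk}
Taking $x_\ell=x_0$ in \eqref{e:coeff} gives $c(T)\ne0$ for every $T\in\T_{x_0}$. If the conclusion of Theorem \ref{t:smooth} holds for some $\chi\in C_c(\R)$, then $\int\chi(s-a)\,dm(s)$ is independent of $a$, and so $\widehat\chi$ vanishes on $\T_{x_0}\setminus\{0\}$. Thus every self-focal point really does constrain the window.
\end{rmk}

\subsection{Analytic phases}
Two facts will let us evaluate \eqref{e:coeff} however fast or slowly $x_\ell$ tends to $x_0$.

\begin{lem}\label{l:RL}
Suppose that $f_\ell\to f$ in $C^2(\Sph;\R)$, where $f$ is analytic and not constant. If $\Lambda_\ell\to\infty$ and $q\in C^\infty(\Sph)$, then $\int_{\Sph}e^{i\Lambda_\ell f_\ell}q\,d\omega\to0$.
\end{lem}

\begin{proof}
The critical set of $f$ is compact and null. Use a smooth cutoff to remove a neighborhood of it of arbitrarily small measure. On the remaining support $|df_\ell|$ is bounded below for large $\ell$, and one integration by parts gives $O(\Lambda_\ell^{-1})$.
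\end{proof}

The second fact is a standard use of the Bautin ideal; compare \cite{FY97}.

\begin{lem}\label{l:bautin}
Let $f(x,\omega)$ be real analytic near $\{0\}\times\Sph$, and let $x_\ell\to0$ with $f(x_\ell,\cdot)\not\equiv0$. Along a subsequence there are $\kappa_\ell>0$ such that $f(x_\ell,\cdot)/\kappa_\ell$ converges in $C^\infty(\Sph)$ to an analytic function that is not identically zero.
\end{lem}

\begin{proof}
Take analytic coordinates $\vartheta$ centered at a point of $\Sph$ and expand $f=\sum_\gamma f_\gamma(x)\vartheta^\gamma$. The ring $\C\{x\}$ of convergent power series is Noetherian. So the ideal $\mathfrak a$ generated by all the $f_\gamma$ is generated by those with $|\gamma|\le N$, for some $N$. For every $j$ we have $f\in\mathfrak a\,\C\{x,\vartheta\}+(\vartheta)^j$. By Krull's intersection theorem,
\[
f(x,\vartheta)=\sum_{|\gamma|\le N}f_\gamma(x)g_\gamma(x,\vartheta),\qquad g_\gamma\in\C\{x,\vartheta\}.
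\]
Consequently $|f(x,\vartheta)|\le C\|f(x,\cdot)\|_{C^N(\Sph)}$ for small real $x$ and all $\vartheta$ in a fixed complex polydisc.

Cover $\Sph$ by the real parts of finitely many such polydiscs, each shrunk by one half, and let $N$ be the largest of the corresponding integers. Put $\kappa_\ell=\|f(x_\ell,\cdot)\|_{C^N}$. Montel's theorem gives a subsequence along which $f(x_\ell,\cdot)/\kappa_\ell$ converges in $C^\infty$ to an analytic function. The limit has $C^N$ norm one.
\end{proof}

\section{On-diagonal analysis in shrinking windows}\label{s:diag}

This section proves Theorem \ref{t:BS}. Assume its hypotheses and let $a$ be an accumulation point of $\nu_\ell$ in $\R/L\Z$. Pass to a subsequence along which $\nu_\ell\to a$ modulo $L$ and the measures $m_\ell$, with $\alpha=\beta=0$ and $y_\ell=x_\ell$, converge to $m$. Passing to further subsequences changes neither $a$ nor $m$.

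By \eqref{e:saturate}, $m(\{0\})>0$. So $x_0$ is self-focal, by Proposition \ref{p:periodic}. For each positive $T\in\T_{x_0}$, dominated convergence and $m\ge0$ give
\begin{equation}\label{e:cesaro}
\lim_{K\to\infty}\frac1K\sum_{k=1}^Kc(kT)=\frac{T_{x_0}}{2\pi}\,m\big(\{s\in[0,2\pi/T_{x_0}):e^{iTs}=1\}\big)>0 .
\end{equation}
Since $LT\in2\pi\Z$, the number $e^{iaT}$ is well defined and equals $\lim_\ell e^{i\nu_\ell T}$.

By \eqref{e:coeff}, $|c(kT)|\le(2\pi)^{-n}\langle V_T^k1,1\rangle$. Take $T=T_{x_0}$. As in \cite{SZ16a}, \eqref{e:cesaro} and the mean ergodic theorem show that $V_T$ fixes a unit vector $f$. Then $|f|^2d\omega$ is invariant under the first return map, so property (ii) of Definition \ref{d:exc} holds. Accordingly, we set $\E(x_0)=\emptyset$ whenever $x_0$ is not self-focal or (ii) fails. Two cases remain.

\subsection{Return maps of infinite order}
Let $W\subset\R^n$ be the set of $e$ such that $e\cdot\Phi_T\omega\equiv e\cdot\omega$ for some positive $T\in\T_{x_0}$. Taking common multiples shows that $W$ is a linear subspace, and that one value of $T$ works for all $e\in W$. Fix such a $T$, depending only on $x_0$. If $W\neq0$, then $x_0$ is exceptional. So the hypotheses of the theorem give
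\begin{equation}\label{e:alternative}
W=0\qquad\text{or}\qquad\nu_\ell|x_\ell|^2\to0 .
\end{equation}
Let $x_\ell'$ be the orthogonal projection of $x_\ell$ onto $W^\perp$. By \eqref{e:tau}, for each fixed $k\ge1$,
\begin{equation}\label{e:phase}
\nu_\ell\tau_{kT}(x_\ell,\omega)=k\nu_\ell T+\nu_\ell x'_\ell\cdot(\Phi_{kT}\omega-\omega)+O(\nu_\ell|x_\ell|^2)\qquad\text{in }C^2(\Sph).
\end{equation}

We claim that $\nu_\ell x_\ell'$ is bounded. If not, then along a subsequence $\nu_\ell|x'_\ell|\to\infty$ and $x'_\ell/|x'_\ell|\to e\in W^\perp$. Under either alternative in \eqref{e:alternative}, the error in \eqref{e:phase} is $o(\nu_\ell|x'_\ell|)$. The analytic function $e\cdot(\Phi_{kT}\omega-\omega)$ is not identically zero, because $e\notin W$. It is nonpositive at $\omega=e$ and nonnegative at $\omega=-e$, so it is not constant. Lemmas \ref{l:coeff} and \ref{l:RL} now give $c(kT)=0$ for all $k\ge1$, contrary to \eqref{e:cesaro}.

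We may thus assume that $\nu_\ell x'_\ell\to v$. Then $\nu_\ell|x_\ell|^2\to0$ under either alternative. With $z=e^{iaT}$ and $f_v(\omega)=e^{iv\cdot\omega}$, formula \eqref{e:coeff} becomes
\[
c(kT)=(2\pi)^{-n}z^k\sigma_{kT}\langle V_T^kf_v,f_v\rangle .
\]
By \eqref{e:cesaro}, $z$ lies in $Z:=\bigcup_{f\in L^2(\Sph)}\{\zeta\in\mathbb S^1:\Theta(f,\zeta)>0\}$, where
\[
\Theta(f,\zeta):=\liminf_{K\to\infty}\Big|\frac1K\sum_{k=1}^K\zeta^k\sigma_{kT}\langle V_T^kf,f\rangle\Big| .
\]

The set $Z$ depends only on $x_0$, and it is countable. To see this, note that $\Theta(f,\zeta)$ is continuous in $f$ because $V_T$ is unitary. So it is enough to take the union over a countable dense set of $f$. For distinct $\zeta_1,\dots,\zeta_p$, the vectors $K^{-1/2}(\zeta_i^k)_{k=1}^K\in\C^K$ are asymptotically orthonormal as $K\to\infty$. Bessel's inequality then gives $\sum_i\Theta(f,\zeta_i)^2\le\|f\|^4$. Hence each $f$ contributes only countably many $\zeta$.

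We set $\E(x_0)=\{a'\in\R/L\Z:e^{ia'T}\in Z\}$. This set is countable and contains $a$.

\subsection{Return maps of finite order}
Here we set $\E(x_0)=L\Q/L\Z$. Choose a positive $T\in\T_{x_0}$ with $\Phi_T=\mathrm{Id}$. By \eqref{e:cesaro}, after replacing $T$ with a multiple we may also assume that $c(T)\ne0$. Put
\[
f_\ell(\omega):=\tau_T(x_\ell,\omega)-T .
\]
Each $f_\ell$ has a zero. This is clear if $x_\ell=0$. If $x_\ell\ne0$ and $\omega=x_\ell/|x_\ell|$, then the covector $(x_\ell,\omega)$ lies on a geodesic through $x_0$, and that geodesic has period $T$. Hence $Y(T,x_\ell,\omega)=x_\ell$ and $f_\ell(\omega)=0$.

We claim that
\begin{equation}\label{e:flat}
\nu_\ell\|f_\ell\|_{L^\infty}\to0 .
\end{equation}
Suppose not. By Lemma \ref{l:bautin}, along a subsequence we have $f_\ell/\kappa_\ell\to f$ in $C^\infty$ and $\nu_\ell\kappa_\ell\to\kappa\in(0,\infty]$, with $f$ analytic and not identically zero. The function $f$ has a zero, so it is not constant. If $\kappa=\infty$, Lemmas \ref{l:coeff} and \ref{l:RL} give $c(T)=0$, a contradiction. Therefore $\kappa<\infty$ and
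\begin{equation}\label{e:onestep}
\nu_\ell f_\ell\to\kappa f\quad\text{in }C^\infty(\Sph).
\end{equation}

We next compute the phase after $k$ returns. Write $S(T,x,\eta)=x\cdot\eta+h(x,\eta)$. As $\Phi_T=\mathrm{Id}$, the function $h$ vanishes to second order at $x=0$. By \eqref{e:Stau}, \eqref{e:onestep} and homogeneity, $h(x_\ell,\cdot)=O(\nu_\ell^{-1})$ in $C^2$ near $\Sph$, and $\nu_\ell h(x_\ell,\omega)\to\kappa f(\omega)$ uniformly.

Fix $k\ge1$ and $\omega\in\Sph$, and consider the orbit
\[
(y_i,\eta_i):=G^{iT}\big(Y(kT,x_\ell,\omega),\omega\big),\qquad0\le i\le k .
\]
It satisfies $y_k=x_\ell$, $y_i=O(|x_\ell|)$ and $\eta_i=\omega+O(|x_\ell|)$. Using \eqref{e:gen}, the bound $\partial_x\partial_\eta h=O(|x|)$, and the $C^2$ bound on $h(x_\ell,\cdot)$, we get
\[
y_{i-1}-y_i=\partial_\eta h(y_i,\eta_{i-1})=\partial_\eta h(x_\ell,\omega)+O\big(|x_\ell|\,|y_i-x_\ell|\big)+O\big(|x_\ell|\nu_\ell^{-1}\big).
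\]
Downward induction from $i=k$ shows that $y_i-x_\ell=O(\nu_\ell^{-1})$. Summing over $i$ then gives $y_0-x_\ell=k\,\partial_\eta h(x_\ell,\omega)+o(\nu_\ell^{-1})$. By Euler's identity,
\[
S(kT,x_\ell,\omega)-x_\ell\cdot\omega=(y_0-x_\ell)\cdot\omega=k\,h(x_\ell,\omega)+o(\nu_\ell^{-1}),
\]
uniformly in $\omega$. By \eqref{e:Stau} with $kT$ in place of $T$, it follows that $\nu_\ell(\tau_{kT}(x_\ell,\cdot)-kT)\to k\kappa f$ uniformly. Therefore
\[
|c(kT)|=\frac1{(2\pi)^n}\Big|\int_{\Sph}e^{ik\kappa f}\,d\omega\Big| .
\]
This tends to zero as $k\to\infty$ by Lemma \ref{l:RL}, contrary to \eqref{e:cesaro}. The claim \eqref{e:flat} is proved.

From \eqref{e:flat} and \eqref{e:coeff} we obtain $c(T)=\sigma_Te^{iaT}c(0)$. In other words, the $m$-average over one period of the unimodular function $e^{-iTs}$ is the unimodular number $\sigma_Te^{iaT}$. So $e^{-iTs}=\sigma_Te^{iaT}$ for $m$-almost every $s$. Evaluating at the atom $s=0$ shows that $e^{iaT}$ is a root of unity. Since $T\in\mu\Z$, we conclude that $a\in L\Q/L\Z$.

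\subsection{Dependence on the point}
For positive $T\in\mu\Z$, let $F_T=\{x\in M:T\in\T_x\}$. By Theorem \ref{t:times}, these countably many sets contain all the self-focal points.

The analytic maps $\pi G^T$ and $\pi$ on the connected manifold $S^*M$ agree either everywhere or only on a null set. Hence $F_T$ is null or equal to $M$. If every $F_T$ is null, then $\E(x)=\emptyset$ almost everywhere. If some $F_T$ equals $M$, Lemma \ref{l:isolated} applies at each point and for every unit vector $e$, so all first return maps have finite order. In both cases $\E(x)\subset L\Q/L\Z$ for almost every $x$.

Finally, suppose that there are no exceptional points. If $\E(x)\not\subset L\Q/L\Z$, then $x$ satisfies (i) and (ii) of Definition \ref{d:exc}, so it fails (iii). By Lemma \ref{l:isolated}, $x$ is an isolated point of $F_{T_x}$. There are only countably many such points, so $\bigcup_x\E(x)$ is countable. This completes the proof of Theorem \ref{t:BS}.\qed

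\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:smooth}}
If the theorem fails, there are $\nu_\ell\to\infty$ and points with $d_g(x_\ell,y_\ell)\to0$ such that $R^{\alpha,\beta}_\chi(\nu_\ell;x_\ell,y_\ell)$ is bounded away from zero. Pass to a subsequence that uses a single chart and along which $x_\ell,y_\ell\to x_0$, $m_\ell\to m$ and $b_\ell\to b$. The constant value of $\sum_k\chi(s+kL)$ is $L^{-1}\int\chi$. By Proposition \ref{p:periodic},
\[
\int\chi\,dm=\int_{[0,L)}\sum_{k\in\Z}\chi(s+kL)\,dm(s)=b\int\chi\,ds .
\]
So the right side of \eqref{e:Rm} tends to zero, a contradiction.\qed

\subsection{Proof of Theorem \ref{t:sharp}}
Let $\E=\E(x_0)\cup(L\Q/L\Z)$. If $M$ has no exceptional points, enlarge $\E$ by $\bigcup_x\E(x)$. This set is countable by Theorem \ref{t:BS}. Choose any $a$ such that $a+\w\notin\E$ modulo $L$. Both endpoints $\nu_\ell\pm\w$ are congruent to $a+\w$.

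Suppose that (a) or (b) fails. Then, along a subsequence, there are points $x_\ell,y_\ell$ in the stated range for which $R^{\alpha,\beta}_\chi(\nu_\ell;x_\ell,y_\ell)$ is bounded away from zero. As before, we may assume that $x_\ell,y_\ell\to x_*$, $m_\ell\to m$ and $b_\ell\to b$. In case (a), $x_*=x_0$. We claim that no mass concentrates at the edges:
\begin{equation}\label{e:edges}
\lim_{\varepsilon\to0^+}\limsup_{\ell\to\infty}|m_\ell|\big([\pm\w-\varepsilon,\pm\w+\varepsilon]\big)=0 .
\end{equation}

Suppose that \eqref{e:edges} fails for one of the signs, and write $\nu'_\ell=\nu_\ell\pm\w$ with that sign. Along a further subsequence there are $\varepsilon_\ell\to0$ such that $|m_\ell|([\pm\w-\varepsilon_\ell,\pm\w+\varepsilon_\ell])$ is bounded away from zero. In coordinates, consider the maps into the Hilbert space of square-summable sequences
\[
H_\ell(v):=\nu_\ell^{-\frac{n-1}2}\big(\varphi_j(x_\ell+v/\nu_\ell)\big)_{|\lambda_j-\nu'_\ell|\le\varepsilon_\ell},\qquad|v|\le1 .
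\]
By \eqref{e:hormander} they are bounded in every $C^k$ norm. By the Cauchy--Schwarz inequality and \eqref{e:hormander} at $y_\ell$, the norms $\|\partial^\alpha H_\ell(0)\|$ are bounded away from zero. Interpolation between $C^0$ and $C^{|\alpha|+1}$ then shows that $\sup_{|v|\le1}\|H_\ell(v)\|$ is bounded away from zero too. Hence there are points $x'_\ell$ with $d_g(x'_\ell,x_\ell)=O(\nu_\ell^{-1})$ such that \eqref{e:saturate} holds for $\nu'_\ell$, $\varepsilon_\ell$ and $x'_\ell$.

If $x_*$ is exceptional, we are in case (a) with $r_\ell=o(\nu_\ell^{-1/2})$, and then $\nu'_\ell\,d_g(x'_\ell,x_*)^2\to0$. So Theorem \ref{t:BS} applies in all cases and gives $a+\w\in\E(x_*)\subset\E$. This contradicts the choice of $a$ and proves \eqref{e:edges}.

By \eqref{e:edges}, $m$ has no atoms at $\pm\w$, and $m_\ell([-\w,\w])\to m([-\w,\w))$. Since $2\w\in L\Z$, Proposition \ref{p:periodic} shows that this limit is $2\w b$. By \eqref{e:Rm}, the remainder tends to zero along our subsequence. This contradiction proves (a) and (b).

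It remains to prove \eqref{e:count}. The argument above, with $\alpha=\beta=0$ and constant sequences $x_\ell=y_\ell=x$, shows that
\[
\nu_\ell^{1-n}\,\Pi_{[\nu_\ell-\w,\nu_\ell+\w]}(x,x)\longrightarrow2\w\,\J(0)
\]
whenever $a+\w\notin\E(x)$. Because $a+\w\notin L\Q$, Theorem \ref{t:BS} shows that this holds for almost every $x$. The left side is uniformly bounded by \eqref{e:hormander}, and integrating over $M$ gives \eqref{e:count}.\qed

\end{document}
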